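\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\SQ}{\mathsf{SQ}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PPi}{\mathbf{\Pi}}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the Schr\"oder case of the valley Delta conjectures}
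\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Adderio and Iraci \cite{DI} proved the Schr\"oder case of the valley Delta conjecture \cite{HRW} and of its square version \cite{IV}. We give a short proof of both results, including their touching refinements. The only identities for Macdonald polynomials that we assume are the Cauchy identity, the formula for a single row, and the Macdonald--Koornwinder reciprocity. On the combinatorial side, the contribution of a whole diagonal of the path is given by one product formula.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{valley Delta conjecture} of Haglund, Remmel and Wilson \cite{HRW} is the identity
\begin{equation}\label{eq:delta}
\Delta'_{e_{n-k-1}}e_n=\sum_{\pi\in\LD(n)^{\bullet k}}q^{\dinv(\pi)}t^{\area(\pi)}x^\pi,
\end{equation}
where $\pi$ ranges over the labelled Dyck paths of size $n$ with $k$ decorated contractible valleys, and $x^\pi$ records the labels. Its left hand side equals $\Theta_{e_k}\nabla e_{n-k}$ \cite[Theorem~3.1]{DIV21}. Iraci and Vanden Wyngaerd \cite{IV} proposed a similar formula for $\Theta_{e_k}\nabla\omega(p_{n-k})$ in terms of square paths. The main result of D'Adderio and Iraci \cite{DI} is the \emph{Schr\"oder case} of these two statements, which concerns the scalar product with $e_{n-d}h_d$.

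The proof in \cite{DI} matches recursions that are fourfold sums of products of four $q$-binomials. Its algebraic half is imported from \cite[Lemma~6.1]{DIV21} and \cite[Theorem~4.18]{DIV22}, and then adjusted with the $q$-Chu--Vandermonde identity. The second of these inputs rests on a summation formula with a long proof, \cite[Theorem~4.6]{DIV22}. D'Adderio and Romero \cite{DR} found a quicker route to that formula, through the five-term relation of Garsia and Mellit, Tesler's identity and several $q$-binomial lemmas.

Stronger results are now available. Interdonato and Iraci \cite{II} proved the Schr\"oder case for Dyck paths with decorations on both rises and valleys, by a finer combinatorial argument. Bai, Gu, Lin, Qiu and Zhang \cite{BGLQZ} then proved the whole Theta conjecture of \cite{II}, and with it \eqref{eq:delta}, using the Dyck path algebra and the endomorphism constructed in \cite{DIIP}. In a more elementary direction, Baek, Hwang, La and Yang \cite{BHLY} evaluated directly a sum over partitions equal to $\<\Delta_{h_k}\nabla e_n,e_n\>$, which corresponds to $d=0$ on the algebraic side.

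Our aim is a direct and complete proof of the theorems of \cite{DI} from classical facts. We express the scalar products through a series $Z_m(A,C)$ with two plethystic arguments, and we show that reciprocity gives a recursion with a single sum, in which the two arguments change places:
\[
Z_m(A,a-b)=\sum_{s\geq0}h_s\big[(a-b)[m]_q\big]\,Z_s(ta-b,A).
\]
Two steps of this recursion correspond to the removal of one diagonal from a path. The coefficient in the first step enumerates the decorated rows on that diagonal, and the one in the second step enumerates the ways of attaching the rest of the path.

Several ingredients are due to others. Comparing recursions refined by the functions $E_{n,r}$ is the method of Garsia and Haglund \cite{GH,Hag04}. The removal of the base diagonal and the final passage from Dyck paths to square paths follow \cite{DI}, which has precedents in \cite{CL,IV}. Our two algebraic lemmas are variants of known identities; we prove them in full and indicate their origin where they appear. What we contribute is the arrangement around the recursion above, which replaces the imported results, and the product formula behind Lemma~\ref{lem:level}, which replaces the $q$-binomial analysis.

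\smallskip

Sections~\ref{sec:comb} and~\ref{sec:SF} fix the notation for paths and symmetric functions, and list the facts that we assume. Section~\ref{sec:main} contains the statements and their proof, and Section~\ref{sec:future} raises two questions.

\section{Combinatorial definitions}\label{sec:comb}

Our conventions are those of \cite{DI}. We identify a lattice path with its area word, whose $i$-th letter $a_i$ says that the north step in row $i$ starts on the line $y=x+a_i$.

\begin{definition}\label{def:paths}
A \emph{square path} of size $n\geq1$ is a sequence of integers $(a_1,\dots,a_n)$ with $a_1\leq0\leq a_n$ and $a_{i+1}\leq a_i+1$. Its \emph{shift} is $\sigma\coloneqq-\min_i a_i$, and it is a \emph{Dyck path} if $\sigma=0$. The \emph{height} of row $i$ is $\ell_i\coloneqq a_i+\sigma$.

A \emph{labelling} is a sequence of positive integers $(w_1,\dots,w_n)$ with $w_i<w_{i+1}$ whenever $a_{i+1}=a_i+1$. Row $i+1$ is a \emph{contractible valley} if $a_{i+1}<a_i$, or if $a_{i+1}=a_i$ and $w_i<w_{i+1}$. Row $1$ is a contractible valley if $a_1<0$. A \emph{valley-decorated labelled path} is a labelled square path together with a set $dv$ of contractible valleys.
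\end{definition}

\begin{definition}\label{def:stats}
For such a path $\pi$, a \emph{diagonal inversion} is a pair $i<j$ with either $a_i=a_j$ and $w_i<w_j$, or $a_i=a_j+1$ and $w_j<w_i$. We put $\area(\pi)\coloneqq\sum_i\ell_i$ and
\[
\dinv(\pi)\coloneqq\#\{\text{diagonal inversions }(i,j)\text{ with }i\notin dv\}+\#\{i\mid a_i<0\}-\#dv.
\]
\end{definition}

The \emph{reading word} lists the labels by increasing height, and by increasing row index within each height. We call \emph{root} a row of height $0$ that is not in $dv$.

\begin{definition}
Let $\SQ'(n)^{\bullet k,\circ d}$ be the set of valley-decorated labelled paths of size $n$ with $\#dv=k$ and at least one root, whose reading word is a shuffle of $1,2,\dots,n-d$ and $n,n-1,\dots,n-d+1$. Let $\D(n)^{\bullet k,\circ d}$ be its subset of Dyck paths. We write $\SQ'(n\backslash r)^{\bullet k,\circ d}$ and $\D(n\backslash r)^{\bullet k,\circ d}$ for the subsets of paths with exactly $r$ roots.
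\end{definition}

The first row of a Dyck path is always a root, so the root condition only matters for positive shift. From now on, a \emph{path} is an element of one of these sets, or the empty path, which we regard as a Dyck path with $n=k=d=r=0$.

Let $\vv_i=1$ if $i\in dv$ and $\pp_i=1$ if $w_i>n-d$, and let them be $0$ otherwise. For brevity, row $i$ is a \emph{valley} if $\vv_i=1$, a \emph{peak} if $\pp_i=1$, and \emph{open} if $\pp_i=0$.

\begin{lemma}\label{lem:encoding}
The nonempty paths of shift $\sigma$ correspond bijectively to the sequences of rows $(\ell_i,\vv_i,\pp_i)\in\N\times\{0,1\}^2$ that contain a root and satisfy
\begin{gather}
\ell_{i+1}+\vv_{i+1}\leq \ell_i+1-\pp_i\qquad(1\leq i<n),\label{eq:step}\\
\ell_1+\vv_1\leq\sigma\leq\ell_n.\label{eq:ends}
\end{gather}
Moreover, the pair $i<j$ is a diagonal inversion if and only if either $\ell_i=\ell_j$ and $i$ is open, or $\ell_i=\ell_j+1$ and $j$ is open.
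\end{lemma}

\begin{proof}
By the condition on the reading word, the heights and the peaks determine the labels. If row $i$ is read before row $j$, then $w_i<w_j$ exactly when $i$ is open. In each comparison in Definitions~\ref{def:paths} and~\ref{def:stats}, the label required to be smaller is the one read first. This gives the description of the inversions. It also shows that $\ell_{i+1}=\ell_i+1$ is allowed exactly when $\pp_i=\vv_{i+1}=0$, that $\ell_{i+1}=\ell_i$ is allowed unless $\pp_i=\vv_{i+1}=1$, and that $\ell_{i+1}<\ell_i$ is always allowed. This is \eqref{eq:step}. Finally, \eqref{eq:ends} restates $a_1\leq0\leq a_n$ and the rule for row $1$.
\end{proof}

We denote the pairs $(\vv,\pp)=(0,0),(0,1),(1,0),(1,1)$ by the letters $\mathtt U,\mathtt P,\mathtt V,\mathtt W$ respectively, and we write the height as a subscript.

\begin{example}\label{ex:path}
The area word $(0,-1,-1,-1,0,0)$ with labels $(3,1,6,2,4,5)$ and $dv=\{2,6\}$ is an element of $\SQ'(6\backslash2)^{\bullet2,\circ2}$ with shift $1$, area $3$ and dinv $6$. Its sequence of rows is $\mathtt U_1\mathtt V_0\mathtt P_0\mathtt U_0\mathtt U_1\mathtt W_1$.
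\end{example}

\section{Symmetric functions}\label{sec:SF}

We work with symmetric functions over $\mathbb Q(q,t)$, with the Hall scalar product $\<\,,\>$ and plethystic notation as in \cite{HagBook}. The series $\Exp[X]\coloneqq\sum_{n\geq0}h_n[X]$ satisfies $\Exp[X+Y]=\Exp[X]\Exp[Y]$ and $\Exp[-X]=\sum_n(-1)^ne_n[X]$. We set $M\coloneqq(1-q)(1-t)$, $[m]_q\coloneqq(1-q^m)/(1-q)$ and $(z;q)_r\coloneqq\prod_{i=0}^{r-1}(1-zq^i)$. Recall that
\[
h_s\big[[m]_q\big]=\frac{(q^m;q)_s}{(q;q)_s}=\qbinom{m+s-1}{s}_q,
\]
which for $m=0$ is $\delta_{s,0}$.

Let $\Ht_\mu$ be the modified Macdonald polynomials, with $\Ht_\varnothing=1$. For the cell $c$ in column $i$ and row $j$ of $\mu$, let $\chi_c\coloneqq q^{i-1}t^{j-1}$, and put
\[
B_\mu\coloneqq\sum_{c\in\mu}\chi_c,\qquad
\Pi_\mu\coloneqq\prod_{c\in\mu\setminus\{(1,1)\}}(1-\chi_c),\qquad
w_\mu\coloneqq\prod_{c\in\mu}\big(q^{\mathrm{arm}(c)}-t^{\mathrm{leg}(c)+1}\big)\big(t^{\mathrm{leg}(c)}-q^{\mathrm{arm}(c)+1}\big).
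\]
In particular $B_{(m)}=[m]_q$ and $\Pi_{(m)}=(q;q)_{m-1}$ for $m\geq1$.

\begin{definition}
The linear operators $\nabla$, $\PPi$, $\Delta_f$ and $\Delta'_f$ multiply $\Ht_\mu$ by $\prod_{c\in\mu}\chi_c$, $\Pi_\mu$, $f[B_\mu]$ and $f[B_\mu-1]$ respectively. The \emph{Theta operators} \cite{DIV21} are given by $\Theta_{e_k}F\coloneqq\PPi\big(e_k[X/M]\,\PPi^{-1}F\big)$ for $F$ without constant term, and $\Theta_{e_k}1\coloneqq\delta_{k,0}$.
\end{definition}

\begin{definition}[\cite{GH}]
The symmetric functions $E_{n,r}$ vanish for $r>n$ and are otherwise determined by
\[
e_n\left[X\frac{1-z}{1-q}\right]=\sum_{r=0}^n\frac{(z;q)_r}{(q;q)_r}E_{n,r}.
\]
\end{definition}

Taking $z=1$ shows that $E_{n,0}=\delta_{n,0}$. For $n\geq1$ we have
\begin{equation}\label{eq:Enr}
e_n\big[X[m]_q\big]=\sum_{r=1}^nh_r\big[[m]_q\big]E_{n,r},\qquad
e_n=\sum_{r=1}^nE_{n,r},\qquad
\omega(p_n)=\sum_{r=1}^n\frac{[n]_q}{[r]_q}E_{n,r}.
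\end{equation}
The first two identities are the cases $z=q^m$ and $z=q$. The third one \cite{CL} follows on dividing by $1-z$ and letting $z\to1$, since the left hand side tends to $\omega(p_n)/(1-q^n)$.

We assume the following three classical identities (see \cite[Chapter~VI]{Mac} and \cite[Chapter~2]{HagBook}; the last one is \cite[Theorem~3.3]{GHT}).

\begin{theorem}[Cauchy identity, one-row formula, reciprocity]
For all $n\geq0$ and all partitions $\lambda,\mu$,
\begin{gather}
e_n\left[\frac{XY}{M}\right]=\sum_{\nu\vdash n}\frac{\Ht_\nu[X]\Ht_\nu[Y]}{w_\nu},\label{eq:cauchy}\\
\Ht_{(n)}=(q;q)_n\,h_n\left[\frac{X}{1-q}\right],\label{eq:row}\\
\Ht_\lambda[1-z+zMB_\mu]\prod_{c\in\mu}(1-z\chi_c)=\Ht_\mu[1-z+zMB_\lambda]\prod_{c\in\lambda}(1-z\chi_c).\label{eq:rec}
\end{gather}
\end{theorem}

We record the usual special cases of \eqref{eq:rec}. Taking $\lambda=\varnothing$, or dividing by $1-z$ and setting $z=1$, gives respectively
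\begin{gather}
\Ht_\mu[1-z]=\prod_{c\in\mu}(1-z\chi_c)=\Exp[-zB_\mu],\label{eq:eval}\\
\Pi_\mu\Ht_\lambda[MB_\mu]=\Pi_\lambda\Ht_\mu[MB_\lambda]\qquad(\lambda,\mu\neq\varnothing).\label{eq:rec1}
\end{gather}
In \eqref{eq:rec1} take $\lambda=(m)$, and then also $\mu=(s)$. By \eqref{eq:row} we get, for $m,s\geq1$ and $\mu\neq\varnothing$,
\begin{gather}
(1-q^m)\,\Pi_\mu\, h_m[(1-t)B_\mu]=\Ht_\mu\big[M[m]_q\big],\label{eq:recrow}\\
(1-q^m)\,h_m\big[(1-t)[s]_q\big]=(1-q^s)\,h_s\big[(1-t)[m]_q\big].\label{eq:recrows}
\end{gather}
Finally, let $G_\mu[Y]\coloneqq(-1)^{|\mu|}\Ht_\mu[-Y]/w_\mu$. Then \eqref{eq:cauchy} and \eqref{eq:eval} read
\begin{equation}\label{eq:G}
\Exp\left[\frac{XY}{M}\right]=\sum_\mu G_\mu[Y]\,\Ht_\mu[X],\qquad
G_\mu[a-b]=\frac1{w_\mu}\prod_{c\in\mu}(a\chi_c-b).
\end{equation}

\section{The Schr\"oder case of the valley Delta conjectures}\label{sec:main}

The following are the results that we reprove. They are \cite[Theorems~4.4 and~4.5]{DI}.

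\begin{theorem}\label{thm:dyck}
For $n>k\geq0$ and $0\leq d\leq n$,
\[
\<\Theta_{e_k}\nabla e_{n-k},e_{n-d}h_d\>=\sum_{\pi\in\D(n)^{\bullet k,\circ d}}q^{\dinv(\pi)}t^{\area(\pi)}.
\]
\end{theorem}

\begin{theorem}\label{thm:square}
For $n>k\geq0$ and $0\leq d\leq n$,
\[
\<\Theta_{e_k}\nabla\omega(p_{n-k}),e_{n-d}h_d\>=\sum_{\pi\in\SQ'(n)^{\bullet k,\circ d}}q^{\dinv(\pi)}t^{\area(\pi)}.
\]
\end{theorem}

For $n=k$, with the convention $\omega(p_0)=1$, all four sides equal $\delta_{n,0}$, so there is nothing to prove.

We treat all values of $n,k,d$ at once. For $r\geq0$ let
\[
F_r(x,y)\coloneqq\sum_{n\geq0}\ \sum_{0\leq k,d\leq n}x^{n-k}(-y)^k(-u)^{n-d}\,\<\Theta_{e_k}\nabla E_{n-k,r},e_{n-d}h_d\>.
\]
Give a path $\pi\in\SQ'(n)^{\bullet k,\circ d}$ the weight $q^{\dinv(\pi)}t^{\area(\pi)}x^{n-k}(-y)^k(-u)^{n-d}$. Let $S_r(x,y)$ be the total weight of the paths with $r$ roots, and $D_r(x,y)$ that of the Dyck paths among them. All three series are divisible by $x^r$, and $F_0=D_0=S_0=1$. We will find a recursion for each of them, with coefficients built from
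\begin{equation}\label{eq:kappa}
\kappa_{r,m}\coloneqq h_m\big[(uy-u)[r]_q\big],\qquad\text{so that}\qquad\sum_{m\geq0}\kappa_{r,m}=\frac{(u;q)_r}{(uy;q)_r}.
\end{equation}
Thus $\kappa_{r,m}$ is the part of this quotient of degree $m$ in $u$.

\subsection{Algebraic recursions}

All identities below are between formal power series in $a,b,u,x,y,z$, which count as variables inside plethystic brackets. Linear maps act on such series coefficientwise. The letters $A$ and $C$ stand for polynomials in $a,b,u,x,y$ over $\mathbb Z[t]$ without constant term, so all the sums converge formally.

Define an operator on symmetric functions without constant term, and a linear functional, by
\[
\Theta[A]F\coloneqq\PPi\big(\Exp[AX/M]\,\PPi^{-1}F\big),\qquad\varphi_A(\Ht_\mu)\coloneqq\Exp[AB_\mu].
\]
Then $\Theta[-y]=\sum_k(-y)^k\Theta_{e_k}$. By \eqref{eq:eval}, for $f$ homogeneous of degree $n$ we have
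\[
\varphi_{-u}(f)=f[1-u]=\<f,h_n[(1-u)X]\>=\sum_{d=0}^n(-u)^{n-d}\<f,e_{n-d}h_d\>.
\]
Hence
\begin{equation}\label{eq:Fphi}
F_r(x,y)=\varphi_{-u}\Big(\Theta[-y]\sum_{N}x^N\nabla E_{N,r}\Big)\qquad(r\geq1).
\end{equation}
For $m\geq0$ we set
\[
K_m[C]\coloneqq\sum_\mu G_\mu[C]\,\Ht_\mu\big[M[m]_q\big]\,\Ht_\mu[X],\qquad Z_m(A,C)\coloneqq\varphi_A\big(K_m[C]\big).
\]
Note that $K_0[C]=Z_0(A,C)=1$.

The first lemma is a generating function form of a summation formula of Haglund \cite{Hag04}. Its special case \eqref{eq:absorb} is equivalent to the instance of \cite[Lemma~6.1]{DIV21} that is used in \cite{DI}.

\begin{lemma}\label{lem:sum}
For every nonempty partition $\nu$,
\begin{equation}\label{eq:sum}
\varphi_C\big(\Theta[A]\Ht_\nu\big)=\sum_\lambda G_\lambda[C]\,\Exp[AB_\lambda]\,\Ht_\lambda[MB_\nu].
\end{equation}
In particular, for $s\geq1$ and for $F$ without constant term,
\begin{align}
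\varphi_C\big(\Theta[A]\Ht_{(s)}\big)&=Z_s(A,C),\label{eq:swap}\\
\varphi_{-u}\big(\Theta[-y]F\big)&=\varphi_{uy-u}(F).\label{eq:absorb}
\end{align}
\end{lemma}

\begin{proof}
Write $f\coloneqq\Exp[AX/M]\,\Ht_\nu/\Pi_\nu=\sum_{\mu\neq\varnothing}f_\mu\Ht_\mu$. By \eqref{eq:G}, the left hand side of \eqref{eq:sum} is
\[
\sum_\mu f_\mu\Pi_\mu\Exp[CB_\mu]=\sum_\lambda G_\lambda[C]\sum_\mu f_\mu\Pi_\mu\Ht_\lambda[MB_\mu].
\]
If $\lambda\neq\varnothing$, two applications of \eqref{eq:rec1} show that the inner sum is
\[
\Pi_\lambda\,f[MB_\lambda]=\Exp[AB_\lambda]\,\Ht_\lambda[MB_\nu].
\]
If $\lambda=\varnothing$, then by \eqref{eq:eval} the inner sum is the value of $f[1-z]/(1-z)$ at $z=1$, and this value is $1$. This proves \eqref{eq:sum}.

The case $\nu=(s)$ is \eqref{eq:swap}. For \eqref{eq:absorb}, observe that $G_\lambda[-u]\Exp[-yB_\lambda]=G_\lambda[uy-u]$ by \eqref{eq:eval} and \eqref{eq:G}. So for $C=-u$ and $A=-y$ the right hand side of \eqref{eq:sum} sums to $\Exp[(uy-u)B_\nu]$.
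\end{proof}

The second lemma is the central computation. Identity \eqref{eq:euler} in its proof is a plethystic version of a special case of the Euler transformation of Baker and Forrester \cite{BF}. We obtain it by Heine's device of exchanging two summations.

\begin{lemma}\label{lem:key}
For every $m\geq0$,
\[
K_m[a-b]=1+\sum_{s\geq1}h_s\big[(a-b)[m]_q\big]\,\Theta[ta-b]\Ht_{(s)}.
\]
\end{lemma}

\begin{proof}
Both sides are $1$ for $m=0$, so let $m\geq1$. Put $L\coloneqq(b-a)/(1-q)$. In \eqref{eq:rec} take $\lambda=(n)$ and $z=a/b$, and multiply by $(-1)^{|\mu|}b^{n+|\mu|}/\big(w_\mu(q;q)_n\big)$. Using \eqref{eq:row}, \eqref{eq:eval} and $a-b-aM[n]_q=ta-b+a(1-t)q^n$, we get
\[
G_\mu[a-b]\;h_n\big[L+a(1-t)B_\mu\big]=h_n[L]\;G_\mu\big[ta-b+a(1-t)q^n\big].
\]
Multiply by $z^n\Ht_\mu[X]$ and sum over all $n\geq0$ and all $\mu$. By \eqref{eq:G},
\begin{align*}
\Exp[zL]\sum_\mu G_\mu[a-b]&\Exp[az(1-t)B_\mu]\,\Ht_\mu\\
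&=\Exp\left[\frac{(ta-b)X}{M}\right]\sum_{n\geq0}z^nh_n[L]\Exp\left[\frac{aq^nX}{1-q}\right]\\
&=\Exp\left[\frac{(ta-b)X}{M}\right]\sum_{s\geq0}a^sh_s\left[\frac{X}{1-q}\right]\Exp[zq^sL].
\end{align*}
Divide by $\Exp[zL]$, use $(q^s-1)L=(a-b)[s]_q$, and take the coefficient of $z^m$:
\begin{equation}\label{eq:euler}
a^m\sum_{\mu\neq\varnothing}G_\mu[a-b]\,h_m[(1-t)B_\mu]\,\Ht_\mu
=\Exp\left[\frac{(ta-b)X}{M}\right]\sum_{s\geq1}a^sh_m\big[(a-b)[s]_q\big]\,h_s\left[\frac{X}{1-q}\right].
\end{equation}
Now multiply by $(1-q^m)/a^m$ and apply $\PPi$. By \eqref{eq:recrow}, the left hand side becomes $K_m[a-b]-1$. On the right hand side, the polynomial identity \eqref{eq:recrows} with $t$ replaced by $b/a$ gives
\[
(1-q^m)\,a^{s-m}\,h_m\big[(a-b)[s]_q\big]=(1-q^s)\,h_s\big[(a-b)[m]_q\big],
\]
and $(1-q^s)\,h_s[X/(1-q)]=\PPi^{-1}\Ht_{(s)}$ by \eqref{eq:row}. The lemma follows.
\end{proof}

Applying $\varphi_A$ to Lemma~\ref{lem:key} and using \eqref{eq:swap}, we obtain the recursion from the introduction.

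\begin{proposition}\label{prop:Z}
For every $m\geq0$,
\[
Z_m(A,a-b)=\sum_{s\geq0}h_s\big[(a-b)[m]_q\big]\,Z_s(ta-b,A).
\]
\end{proposition}

In Lemma~\ref{lem:key} and Proposition~\ref{prop:Z} we may replace $a$ and $b$ by $0$ or by monomials such as $tx$ and $uy$, because these substitutions commute with plethysm.

\begin{theorem}\label{thm:alg}
For every $r\geq0$ we have $F_r(x,y)=x^rZ_r(tx,uy-u)$, and
\begin{equation}\label{eq:Frec}
F_r(x,y)=x^r\sum_{m,s\geq0}\kappa_{r,m}\,h_s\big[[m]_q\big]\,F_s(tx,ty).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:cauchy} and \eqref{eq:G} we have $K_m[x]=\sum_Nx^N\nabla e_N\big[X[m]_q\big]$. So \eqref{eq:Enr} and Lemma~\ref{lem:key} with $(a,b)=(x,0)$ give
\[
\sum_{r\geq1}h_r\big[[m]_q\big]\sum_Nx^N\nabla E_{N,r}=\sum_{r\geq1}h_r\big[[m]_q\big]\,x^r\,\Theta[tx]\Ht_{(r)}\qquad\text{for all }m.
\]
Only finitely many $r$ contribute to each power of $x$, and $h_r\big[[m]_q\big]$ is a polynomial of degree exactly $r$ in $q^m$. The two sums therefore agree term by term. This recovers a known formula \cite{Hag04}:
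\begin{equation}\label{eq:nablaE}
\sum_Nx^N\nabla E_{N,r}=x^r\,\Theta[tx]\Ht_{(r)}\qquad(r\geq1).
\end{equation}
Substituting it in \eqref{eq:Fphi}, and using \eqref{eq:absorb} and then \eqref{eq:swap}, we find
\[
F_r(x,y)=x^r\varphi_{uy-u}\big(\Theta[tx]\Ht_{(r)}\big)=x^rZ_r(tx,uy-u)\qquad(r\geq1).
\]
For $r=0$ the two outer terms are both $1$. Finally, Proposition~\ref{prop:Z} with $(a,b)=(uy,u)$ and then with $(a,b)=(tx,0)$ gives
\[
Z_r(tx,uy-u)=\sum_m\kappa_{r,m}\,Z_m(tuy-u,tx)=\sum_{m,s}\kappa_{r,m}\,h_s\big[[m]_q\big]\,(tx)^sZ_s(t^2x,tuy-u),
\]
and $(tx)^sZ_s(t^2x,tuy-u)=F_s(tx,ty)$.
\end{proof}

\subsection{Combinatorial recursions}

We first count the possible contents of one diagonal. A \emph{level word} is a word $\beta$ in the letters $\mathtt U,\mathtt P,\mathtt V,\mathtt W$ in which no peak ($\mathtt P$ or $\mathtt W$) is directly followed by a valley ($\mathtt V$ or $\mathtt W$). Its roots are the letters $\mathtt U,\mathtt P$, and its open letters are the letters $\mathtt U,\mathtt V$. We write $|\beta|$ for its length, and we set
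\[
\wt(\beta)\coloneqq q^{\#\{i<j\,\mid\,\beta_i=\mathtt U\}}\,(-y/q)^{\#\text{valleys}}\,(-u)^{\#\text{open letters}}.
\]

\begin{lemma}\label{lem:level}
Let $r\geq1$ and $m\geq0$, and let $\beta$ range over the level words with $r$ roots and $m$ open letters. Then
\[
\sum_{\beta\text{ starts with a root}}\wt(\beta)=\kappa_{r,m},\qquad
\sum_{\beta\text{ ends with an open letter}}q^{|\beta|}\,\wt(\beta)=q^r\frac{[m]_q}{[r]_q}\,\kappa_{r,m}.
\]
\end{lemma}

\begin{proof}
Since $m$ is the degree in $u$, we may sum over $m$. Let $R_r(y)$ be the total weight of the level words with $r$ roots that start with a root, and $R'_r(y)$ that of those which also end with an open letter. For a word with $r$ roots, multiplying the weight by $q^{|\beta|}$ amounts to replacing $y$ by $qy$ and multiplying by $q^r$. A possibly empty run of valleys has the form $\mathtt V^j$ or $\mathtt V^j\mathtt W$ with $j\geq0$. With one extra factor $q$ per letter, these runs have total weight
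\[
\rho\coloneqq\frac{1-y}{1-uy}.
\]

Let $r\geq2$, and cut a word counted by $R_r$ just before its second root. The first part is either $\mathtt P$ alone, or $\mathtt U$ followed by a run of valleys. In the second case the $\mathtt U$ contributes a factor $q$ for each later letter of the word. Hence
\begin{equation}\label{eq:R}
R_r(y)=R_{r-1}(y)-u\rho\,q^{r-1}R_{r-1}(qy),\qquad R_1(y)=1-u\rho=\frac{1-u}{1-uy}.
\end{equation}
It follows by induction that $R_r(y)=(u;q)_r/(uy;q)_r$. Indeed, if this holds for $r-1$, then
\[
\frac{R_r(y)}{R_{r-1}(y)}=1-\frac{q^{r-1}u(1-y)}{1-q^{r-1}uy}=\frac{1-q^{r-1}u}{1-q^{r-1}uy}.
\]
By \eqref{eq:kappa}, this proves the first formula.

The same cut shows that $R'_r$ satisfies the linear recurrence in \eqref{eq:R}, with $R'_1(y)=-u/(1-uy)$. So $R'_r=\frac{-u}{1-u}R_r$ for all $r\geq1$. A word in the second sum is a run of valleys followed by a word counted by $R'_r$. The total is therefore
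\[
\rho\,q^rR'_r(qy)=-q^ru(1-y)\frac{(qu;q)_{r-1}}{(uy;q)_{r+1}}
=\frac{q^r}{1-q^r}\left(\frac{(u;q)_r}{(uy;q)_r}-\frac{(qu;q)_r}{(quy;q)_r}\right),
\]
where the last step uses $(1-u)(1-q^ruy)-(1-q^ru)(1-uy)=-u(1-y)(1-q^r)$. By \eqref{eq:kappa}, the difference in parentheses is $\sum_m(1-q^m)\kappa_{r,m}$.
\end{proof}

One decomposition now handles Dyck paths and square paths together.

\begin{theorem}\label{thm:comb}
For every $r\geq1$,
\begin{align}
D_r(x,y)&=x^r\sum_{m,s\geq0}\kappa_{r,m}\,h_s\big[[m]_q\big]\,D_s(tx,ty),\label{eq:Drec}\\
[r]_q\big(S_r(x,y)-D_r(x,y)\big)&=q^rx^r\sum_{m,s\geq0}\kappa_{r,m}\,h_s\big[[m]_q\big]\,[s]_q\,S_s(tx,ty).\label{eq:Srec}
\end{align}
\end{theorem}

\begin{proof}
Consider a sequence of rows $\pi$ with $r$ roots. Let $\beta$ be the word formed by its rows of height $0$, and let $\pi'$ be the sequence of the other rows, each lowered by $1$. Say that $\beta$ has $m$ open letters and $\pi'$ has $s$ roots. Record the relative order in $\pi$ of these $m+s$ rows by a binary word $\gamma$, with $0$ for an open letter of $\beta$ and $1$ for a root of $\pi'$. In Example~\ref{ex:path} we get $\beta=\mathtt{VPU}$, $\pi'=\mathtt U_0\mathtt U_0\mathtt W_0$ and $\gamma=1001$.

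\smallskip
\emph{The decomposition.} Condition \eqref{eq:step} has the following consequences for adjacent rows of $\pi$.
\begin{itemize}
\item The rows allowed after a peak of $\beta$ are exactly the roots of $\beta$.
\item The rows allowed after an open letter of $\beta$ are exactly the letters of $\beta$ and the roots of $\pi'$.
\item Any letter of $\beta$, and any root of $\pi'$, is allowed after any row of $\pi'$.
\end{itemize}
So if $\pi$ satisfies \eqref{eq:step}, then $\beta$ is a level word and $\pi'$ satisfies \eqref{eq:step}. Cut $\pi'$ before each of its roots, obtaining a possibly empty \emph{prefix} followed by $s$ \emph{pieces}. By the first two rules, $\pi$ starts with the prefix, each piece occurs in $\pi$ without interruption, and the pieces occur only before the whole of $\beta$ or in the gaps just after its open letters. Their distribution among these $m+1$ places is what $\gamma$ records. By the three rules, every distribution is allowed. Thus $\pi\mapsto(\beta,\pi',\gamma)$ is a bijection from the sequences satisfying \eqref{eq:step} to the triples in which $\beta$ is a level word, $\pi'$ satisfies \eqref{eq:step}, and $\gamma$ is any word with $m$ zeros and $s$ ones.

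\smallskip
\emph{The two ends.} For $\sigma=0$, condition \eqref{eq:ends} says that $\pi$ starts with a root. This is equivalent to:
\begin{itemize}
\item[(D)] $\beta$ starts with a root, $\gamma$ does not start with $1$, and $\pi'$ is a Dyck path, possibly empty.
\end{itemize}
Let $\sigma\geq1$. Then $\ell_n\geq\sigma$ means that the last row of $\pi$ belongs to $\pi'$ and has height at least $\sigma-1$ there. The last row belongs to $\pi'$ exactly when $\beta$ ends with an open letter and $\gamma$ ends with $1$, and then $m,s\geq1$. Moreover, $\ell_1+\vv_1\leq\sigma$ is equivalent to the same inequality for $\pi'$ and $\sigma-1$: both concern the same row if the prefix is nonempty, and both hold automatically otherwise. So \eqref{eq:ends} is equivalent to:
\begin{itemize}
\item[(S)] $\beta$ ends with an open letter, $\gamma$ ends with $1$, and $\pi'$ is a nonempty path of shift $\sigma-1$.
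\end{itemize}

\smallskip
\emph{The weights.} The area of $\pi$ is the area of $\pi'$ plus the size of $\pi'$. This replaces $(x,y)$ by $(tx,ty)$ in the weight of $\pi'$. By Lemma~\ref{lem:encoding}, the difference $\dinv(\pi)-\dinv(\pi')$ has three parts:
\begin{itemize}
\item the counted inversions within $\beta$ minus the valleys of $\beta$, which give the exponent of $q$ in $\wt(\beta)$;
\item the counted inversions between heights $1$ and $0$, which give the number $\inv(\gamma)$ of pairs in $\gamma$ with a $1$ before a $0$;
\item the rows of height $0$ with $a_i<0$, of which there are none in case (D) and $|\beta|$ in case (S).
\end{itemize}
Hence the weight of $\pi$ is $x^r\,\wt(\beta)\,q^{\inv(\gamma)}$ times the weight of $\pi'$ at $(tx,ty)$, with a further factor $q^{|\beta|}$ in case (S). An initial $0$ or a final $1$ adds nothing to $\inv(\gamma)$, so the sum of $q^{\inv(\gamma)}$ is
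\[
\qbinom{m+s-1}{s}_q=h_s\big[[m]_q\big]\ \text{ in case (D)},\qquad
\qbinom{m+s-1}{m}_q=\frac{[s]_q}{[m]_q}\,h_s\big[[m]_q\big]\ \text{ in case (S)}.
\]
Now sum over $\beta$ with Lemma~\ref{lem:level}. Case (D) gives \eqref{eq:Drec}. Case (S), summed over all $\sigma\geq1$, gives \eqref{eq:Srec}, whose terms with $m=0$ or $s=0$ vanish.
\end{proof}

\subsection{The main theorems}

Comparing the recursions gives the touching refinements \cite[Theorems~4.13 and~4.14]{DI}.

\begin{theorem}\label{thm:touch}
For $k\geq0$, $1\leq r\leq n-k$ and $0\leq d\leq n$,
\begin{align*}
\<\Theta_{e_k}\nabla E_{n-k,r},e_{n-d}h_d\>&=\sum_{\pi\in\D(n\backslash r)^{\bullet k,\circ d}}q^{\dinv(\pi)}t^{\area(\pi)},\\
\frac{[n-k]_q}{[r]_q}\<\Theta_{e_k}\nabla E_{n-k,r},e_{n-d}h_d\>&=\sum_{\pi\in\SQ'(n\backslash r)^{\bullet k,\circ d}}q^{\dinv(\pi)}t^{\area(\pi)}.
\end{align*}
\end{theorem}

\begin{proof}
Let $F_{r,N}$, $D_{r,N}$ and $S_{r,N}$ be the coefficients of $x^N$ in $F_r$, $D_r$ and $S_r$. We prove by induction on $N$ that
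\[
F_{r,N}=D_{r,N}\qquad\text{and}\qquad[r]_q\,S_{r,N}=[N]_q\,D_{r,N}\qquad\text{for all }r\geq0.
\]
Both claims hold for $r=0$, because $F_0=D_0=1$, and for $r>N$, where every term is zero. Let $1\leq r\leq N$. The coefficients of $x^N$ on the right hand sides of \eqref{eq:Frec}, \eqref{eq:Drec} and \eqref{eq:Srec} involve only $F_{s,N-r}$, $D_{s,N-r}$ and $S_{s,N-r}$, to which the induction hypothesis applies. Comparing \eqref{eq:Frec} with \eqref{eq:Drec} gives the first claim. Comparing \eqref{eq:Srec} with \eqref{eq:Drec} gives
\[
[r]_q\,(S_{r,N}-D_{r,N})=q^r[N-r]_q\,D_{r,N},
\]
which is the second claim, since $[r]_q+q^r[N-r]_q=[N]_q$. To conclude, take $N=n-k$ and extract the coefficient of $y^ku^{n-d}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dyck} and~\ref{thm:square}]
Add up the identities of Theorem~\ref{thm:touch} for $r=1,\dots,n-k$, and use the expansions of $e_{n-k}$ and $\omega(p_{n-k})$ in \eqref{eq:Enr}.
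\end{proof}

\section{Future directions}\label{sec:future}

The series $Z_r$ also covers two more general families of scalar products. Let $\xi$ be a further variable, and let $r\geq1$. By \eqref{eq:nablaE} and Lemma~\ref{lem:sum}, inserting $\sum_l(-\xi)^l\Theta_{e_l}$ or $\sum_l\xi^l\Delta_{h_l}$ to the left of $\Theta[-y]$ in \eqref{eq:Fphi} produces
\[
x^rZ_r(tx-\xi,\,uy-u)\qquad\text{or}\qquad x^rZ_r(tx-y,\,\xi-u)
\]
respectively. In both cases, two steps of Proposition~\ref{prop:Z} give a closed recursion.

The first series is the algebraic side of the Schr\"oder case of the Theta conjecture. Can the combinatorial argument of \cite{II} be reduced to a product formula like the one in Lemma~\ref{lem:level}? The second series is the algebraic side of the Schr\"oder case of the extended valley Delta conjecture. That case was left open in \cite{DI} and now follows from \cite{BGLQZ}. Is there a decomposition of partially labelled valley-decorated paths that matches its recursion directly?

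\begin{thebibliography}{BGLQZ26}

\bibitem[BF99]{BF}
T.~H. Baker and P.~J. Forrester, \emph{Transformation formulas for multivariable basic hypergeometric series}, Methods Appl. Anal. \textbf{6} (1999).

\bibitem[BGLQZ26]{BGLQZ}
H.~Bai, F.~Gu, Z.~Lin, D.~Qiu and M.~Zhang, \emph{A proof of the Theta conjecture}, arXiv:2611.12451.

\bibitem[BHLY26]{BHLY}
J.~Baek, B.-H. Hwang, J.~La and H.~Yang, \emph{An elementary proof of the Garsia--Haiman formula for the $(q,t)$-Catalan polynomial}, arXiv:2612.06061.

\bibitem[CL06]{CL}
M.~Can and N.~Loehr, \emph{A proof of the $q,t$-square conjecture}, J. Combin. Theory Ser. A \textbf{113} (2006).

\bibitem[DI23]{DI}
M.~D'Adderio and A.~Iraci, \emph{Some consequences of the valley Delta conjectures}, Ann. Comb. \textbf{27} (2023); arXiv:2206.11760.

\bibitem[DIIP26]{DIIP}
M.~D'Adderio, G.~Interdonato, A.~Iraci and R.~Pagaria, \emph{Leaving the Hall: explicit formulas for Negu\c{t} operators}, arXiv:2608.14836.

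\bibitem[DIV21]{DIV21}
M.~D'Adderio, A.~Iraci and A.~Vanden Wyngaerd, \emph{Theta operators, refined Delta conjectures, and coinvariants}, Adv. Math. \textbf{376} (2021), 107447.

\bibitem[DIV22]{DIV22}
M.~D'Adderio, A.~Iraci and A.~Vanden Wyngaerd, \emph{Decorated Dyck paths, polyominoes, and the Delta conjecture}, Mem. Amer. Math. Soc. \textbf{278} (2022); arXiv:2011.09568.

\bibitem[DR23]{DR}
M.~D'Adderio and M.~Romero, \emph{New identities for Theta operators}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2012.06402.

\bibitem[GH02]{GH}
A.~M. Garsia and J.~Haglund, \emph{A proof of the $q,t$-Catalan positivity conjecture}, Discrete Math. \textbf{256} (2002).

\bibitem[GHT99]{GHT}
A.~M. Garsia, M.~Haiman and G.~Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999).

\bibitem[Hag04]{Hag04}
J.~Haglund, \emph{A proof of the $q,t$-Schr\"oder conjecture}, Int. Math. Res. Not. (2004), no.~11.

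\bibitem[Hag08]{HagBook}
J.~Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series, vol.~41, American Mathematical Society, 2008.

\bibitem[HRW18]{HRW}
J.~Haglund, J.~B. Remmel and A.~T. Wilson, \emph{The Delta conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4029--4057.

\bibitem[II26]{II}
G.~Interdonato and A.~Iraci, \emph{The Theta conjecture}, arXiv:2609.17744.

\bibitem[IV21]{IV}
A.~Iraci and A.~Vanden Wyngaerd, \emph{A valley version of the Delta square conjecture}, Ann. Comb. \textbf{25} (2021); arXiv:2003.12048.

\bibitem[Mac95]{Mac}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\end{thebibliography}

\end{document}
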